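\documentclass{amsart}

\usepackage{enumerate}
\usepackage{amssymb}
\usepackage{amsthm}

\title[ST, BPIT and dependent choice]{The mutual independence of Stone's Theorem and the Boolean Prime Ideal Theorem under dependent choice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\ST}{\textbf{ST}}
\newcommand{\BPIT}{\textbf{BPIT}}
\newcommand{\AC}{\textbf{AC}}
\newcommand{\DC}{\textbf{DC}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Su}{\mathcal{S}}
\newcommand{\rest}{{\upharpoonright}}

\begin{document}

\keywords{paracompact, metacompact, metric space, Boolean Prime Ideal Theorem, dependent choice}
\subjclass[2020]{03E25, 03E35, 54A35, 54E35, 54D20}

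\begin{abstract}
Stone's Theorem says that metric spaces are paracompact. We prove that, over ZF with dependent choices of any prescribed length, neither of Stone's Theorem and the Boolean Prime Ideal Theorem implies the other, and their conjunction does not imply the axiom of choice. In our model where Stone's Theorem fails, a rational-valued metric space has an open cover with no point well-orderable refinement. We also prove that Stone's Theorem is true in Cohen's first model.
\end{abstract}

\maketitle

\section{Introduction}

An open cover $\mathcal{O}$ of a space $X$ is a \emph{refinement} of an open cover $\mathcal{V}$ when each member of $\mathcal{O}$ lies inside a member of $\mathcal{V}$. A family of sets is \emph{locally finite} when $X$ is covered by open sets that each meet only finitely many of its members. We call $\mathcal{O}$ \emph{point finite}, \emph{point countable} or \emph{point well-orderable} when all the sets $\mathcal{O}_x=\{O\in\mathcal{O}\mid x\in O\}$ are finite, countable or well-orderable, respectively. The spaces whose open covers all have locally finite, point finite or point countable refinements are the \emph{paracompact}, \emph{metacompact} and \emph{meta-Lindel\"of} spaces.

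We write $\AC$ for the axiom of choice and $\BPIT$ for the Boolean Prime Ideal Theorem: every nontrivial Boolean algebra has a prime ideal. For an infinite cardinal $\mu$, the principle $\DC_\mu$ of dependent choices is the following statement. If for each sequence $t$ in a set $Y$ of length less than $\mu$ there is $y\in Y$ with $t\mathrel{R}y$, then there is a sequence $(y_\xi)_{\xi<\mu}$ in $Y$ with $(y_\eta)_{\eta<\xi}\mathrel{R}y_\xi$ for all $\xi<\mu$. The assertion that $\DC_\mu$ holds for all $\mu$ is equivalent to $\AC$ \cite[Chapter 8]{J1}.

Let $\ST$ be Stone's theorem \cite{St} that every metric space is paracompact. Good, Tree and Watson \cite{GTW} proved that $\ST$ does not follow from ZF $+\ \DC_\omega$. Corson \cite{C} proved that it does not follow from ZF $+\ \BPIT$, by producing a rational-valued metric space which is not metacompact. In the other direction, Howard, Keremedis, Rubin and Stanley \cite{HKRS} showed that in set theory with atoms $\ST$ is strictly weaker than the axiom of multiple choice. That result concerns permutation models, and as far as we know it has remained open whether $\ST$ implies $\AC$ in ZF. We strengthen the first two results simultaneously and show that $\ST$ does not imply $\AC$.

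\begin{theorem}\label{main}
Let $\M$ be a countable transitive model of ZF $+\ V=L$ and let $\mu$ be an infinite cardinal of $\M$. There are transitive models $\N_1,\N_2,\N_3$ of ZF $+\ \DC_\mu+\neg\AC$, with the same ordinals and the same $\mu$-sequences of ordinals as $\M$, such that
\begin{enumerate}
\item in $\N_1$, $\BPIT$ holds and $\ST$ fails; in fact some open cover of a rational-valued metric space has no point well-orderable refinement;
\item in $\N_2$, both $\BPIT$ and $\ST$ hold;
\item in $\N_3$, $\ST$ holds and $\BPIT$ fails.
\end{enumerate}
\end{theorem}

In particular the space in (1) is neither metacompact nor meta-Lindel\"of. The proof of (2) also gives the following.

\begin{theorem}\label{cohen}
$\ST$ holds in Cohen's first model $\N_0$ over $\M$. Hence ZF $+\ \BPIT+\ST$ does not prove the axiom of countable choice.
\end{theorem}

As usual, the proofs yield the corresponding consistency statements relative to ZF. We do not know whether the axiom of choice for well-ordered families can be added to the theories in Theorem \ref{main}.

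All four models come from one construction, given in Section \ref{models}. It builds on several earlier ideas. Halpern and L\'evy \cite{HLe} derived $\BPIT$ in $\N_0$ from the Halpern--L\"auchli theorem, and our proof of $\BPIT$ extends their method to infinite supports. Models of $\BPIT+\DC_\omega+\neg\AC$ are already known from work of Pincus \cite{P2}, Ransom \cite{Ra} and Zapletal \cite{Z}; the new point here is the status of $\ST$. The well-founded supports used for $\N_2$ and $\N_3$ are an abstract form of the hereditarily almost disjoint towers of Holy and Schilhan \cite{HS}, which go back to Pincus \cite{P1}.

\section{The models and their properties}\label{models}

We begin by working in $\M$. A \emph{shape} is a set $S$ with a family of subsets, called \emph{closed}, which contains $\emptyset$ and $S$ and is preserved by finite unions and intersections. A closed set $D$, with the closed sets contained in it, is a \emph{closed subshape}. A shape is \emph{well-founded} if it has no infinite strictly decreasing sequence of closed sets. Each of our models is determined by a class $\K$ of shapes and a regular cardinal $\lambda$:
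\begin{itemize}
\item for $\N_0$, the finite shapes with all subsets closed, and $\lambda=\omega$;
\item for $\N_1$, all shapes of size at most $\mu$, and $\lambda=(2^\mu)^+$;
\item for $\N_2$, the well-founded shapes of size at most $\mu$, and $\lambda=(2^\mu)^+$.
\end{itemize}
The model $\N_3$ is a variation, which we postpone to Section \ref{three}.

Each of these classes allows \emph{gluing}. Suppose that $S_1,\dots,S_k\in\K$, and that each $S_i\cap S_j$ is a common closed subshape of $S_i$ and $S_j$. Call a subset of $\bigcup_i S_i$ closed if its trace on every $S_i$ is closed. This makes the union a shape in $\K$ which has each $S_i$ as a closed subshape.

A \emph{labelled shape} $p$ is a shape $S_p\in\K$ with a function $\ell_p:S_p\to 2^{<\lambda}$. Write $q\le p$ if $S_p$ is a closed subshape of $S_q$ and $\ell_q(s)\supseteq\ell_p(s)$ for all $s\in S_p$. Write $q\preceq p$ if moreover $S_q=S_p$. Every $\preceq$-decreasing sequence of length less than $\lambda$ has a lower bound. We write $p\rest D$ for the restriction of $p$ to a closed set $D$. A \emph{type} is a labelled shape in which distinct points have incompatible labels. Any labelled shape can be made a type by lengthening its labels.

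Let $\mathbb{P}$ consist of the labelled shapes with $S_p\subseteq\lambda$, ordered by $\le$, and let $G$ be $\mathbb{P}$-generic over $\M$. For $\xi<\lambda$ put $a(\xi)=\bigcup\{\ell_p(\xi)\mid p\in G,\ \xi\in S_p\}$. By genericity $a$ is an injection of $\lambda$ into $2^\lambda$. Put
$$A=\ran a,\qquad \Su=\{a[S_p]\mid p\in G\}.$$
The family $\Su$ is preserved by finite unions and intersections. For $p\in G$, a set $D\subseteq S_p$ is closed if and only if $a[D]\in\Su$.

From now on \emph{definable} means definable in $\M[G]$ from ordinals and $\Su$, and \emph{definable from $x$} allows $x$ as a further parameter. The definable sets carry a definable well-ordering and include all members of $\M$. The permutations of $\lambda$ in $\M$ act on $\mathbb{P}$ and fix the canonical name for $\Su$. Any two conditions can be made disjoint by a permutation and then glued. Therefore \emph{every definable subset of $\M$ belongs to $\M$}.

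Let $\N$ be the class of sets which are hereditarily definable from finitely many members of $\Su$. It is a transitive model of ZF \cite[Chapter 13]{J2}, and it contains each of its subsets that is definable from members of $\N$. The three choices of $\K$ give $\N_0$, $\N_1$ and $\N_2$. In the first case $\mathbb{P}$ adds countably many Cohen reals and $\Su$ consists of the finite subsets of $A$, so $\N_0$ is Cohen's first model.

An \emph{embedding} of a type $p$ is a map $f:S_p\to A$ such that $\ell_p(s)\subseteq f(s)$ for all $s$, and such that $D\subseteq S_p$ is closed if and only if $f[D]\in\Su$. Let $E(p)$ be the set of embeddings of $p$. Because the labels are incompatible, an embedding is injective and is definable from its range. Also, if $f,g\in E(p)$ and $f(s)=g(t)$, then $s=t$. Hence $\{s\mid f(s)=g(s)\}=f^{-1}[\ran g]$ is closed.

The embeddings of $p$ are exactly the maps $a\circ\pi$, where $\pi\in\M$ is an injection of $S_p$ into $\lambda$ with $\pi(p)\in G$. Indeed, given $f\in E(p)$, the map $a^{-1}\circ f$ can be read off any condition in $G$ which has long enough labels on $a^{-1}[\ran f]$.

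Every $U\in\Su$ is the range of an embedding. So each element of $U$, and each member of $\Su$ contained in $U$, is definable from $U$. It follows that $A$, $\Su$ and each $E(p)$ belong to $\N$, and that every member of $\N$ is definable from a single member of $\Su$. Below, $\varphi$ denotes a formula with definable parameters, evaluated in $\M[G]$.

\begin{lemma}\label{basic}
Let $p$ be a type.
\begin{enumerate}[(a)]
\item If $D$ is closed, $f\in E(p\rest D)$ and $U\in\Su$, then $f$ extends to some $e\in E(p)$ with $e[S_p\setminus D]\cap U=\emptyset$. In particular $E(p)\ne\emptyset$.
\item If $f\in E(p)$ and $\ran f\subseteq U\in\Su$, then $f$ extends to an embedding, with range $U$, of some type $r\le p$.
\item If $D,D'$ are closed, and $f\in E(p\rest D)$ and $f'\in E(p\rest D')$ agree on $D\cap D'$, then $f\cup f'\in E(p\rest(D\cup D'))$.
\item If $f\in E(p)$ and $\varphi(f)$ holds, then there is $q\preceq p$ such that $f\in E(q)$ and $\varphi(g)$ holds for all $g\in E(q)$.
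\item If $\mathcal{Q}$ is a definable $\preceq$-dense set of types $q\preceq p$, then $E(p)=\bigcup_{q\in\mathcal{Q}}E(q)$.
\item If $f\in E(p)$ and $x$ is definable from $f$, then $x=\tau(f)$ for some definable function $\tau$ on $E(p)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a), (b) and (d) write $f=a\circ\pi$.

(a) Consider any $u\le\pi(p\rest D)$ with $a^{-1}[U]\subseteq S_u$. We can glue to $u$ a copy of $p$ which meets $S_u$ exactly in $\pi[D]$. The claim follows by genericity.

(b) Take a type $u\in G$ with $u\le\pi(p)$ and $S_u=a^{-1}[U]$, and rename its points.

(c) The union is injective since the labels are incompatible. A subset of $D\cup D'$ is closed if and only if its traces on $D$ and $D'$ are closed. Its image is in $\Su$ if and only if the traces of the image on $\ran f$ and $\ran f'$ are in $\Su$.

(d) Let $u\in G$, with $u\le\pi(p)$, force $\varphi(\dot a\circ\pi)$. Let $T=\pi[S_p]$ and define $q\preceq p$ by $\pi(q)=u\rest T$. Given $v\le u\rest T$, choose a permutation $\sigma$ which fixes $T$ pointwise and satisfies $\sigma[S_u]\cap S_v=T$. Then $\sigma(u)$ forces $\varphi(\dot a\circ\pi)$, and it is compatible with $v$ by gluing. So $\pi(q)$ already forces $\varphi(\dot a\circ\pi)$. Applying permutations, $\pi'(q)$ forces $\varphi(\dot a\circ\pi')$ for every injection $\pi':S_p\to\lambda$ in $\M$.

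(e) Otherwise (d) gives $q\preceq p$ with $E(q)$ disjoint from the union. This contradicts density and (a).

(f) Apply the definition of $x$ to each $g\in E(p)$, taking the value $\emptyset$ when it defines nothing.
\end{proof}

Thus every $x\in\N$ has the form $\tau(f)$. By (d) we may also arrange that all values of $\tau$ share any given definable property of $x$. The next lemma drives both the failure and the proof of $\ST$.

\begin{lemma}\label{clone}
Suppose that $f\in E(p)$, $g\in E(p')$ and $\varphi(f,g)$ holds. Let $T=f^{-1}[\ran g]$. Then there is $q\preceq p$, with $f\in E(q)$, such that whenever $h,h'\in E(q)$ agree on $T$, some $k\in E(p')$ satisfies both $\varphi(h,k)$ and $\varphi(h',k)$.
\end{lemma}

\begin{proof}
Extend $f$ to an embedding $e$ of a type $r\le p$ with range $\ran f\cup\ran g$. Put $S'=e^{-1}[\ran g]$, so that $S_r=S_p\cup S'$ and $S_p\cap S'=T$. Since $g$ is definable from $e\rest S'$, we can write $g=\sigma(e\rest S')$ with $\sigma$ definable. By Lemma \ref{basic}(d) we may assume that every $e'\in E(r)$ satisfies
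$$\sigma(e'\rest S')\in E(p')\quad\text{and}\quad\varphi(e'\rest S_p,\sigma(e'\rest S')).$$
Let $q=r\rest S_p$. Given $h$ and $h'$, extend $h$ to $e'\in E(r)$. By Lemma \ref{basic}(c) we also have $h'\cup(e'\rest S')\in E(r)$. So $k=\sigma(e'\rest S')$ works.
\end{proof}

\begin{lemma}\label{support}
Let $U,U'\in\Su$.
\begin{enumerate}[(a)]
\item A set which is definable from $U$ and also from $U'$ is definable from $U\cap U'$.
\item If $Z\in\N$ is definable from $U$ and well-orderable in $\N$, then each member of $Z$ is definable from $U$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $f\in E(p)$ have range $U$.

(a) Write the set as $\tau(f)=\tau'(g)$, where $\ran g=U'$, and apply Lemma \ref{clone} to this equation. For $h\in E(q)$ the value $\tau(h)$ depends only on $h\rest T$. So $\tau(f)$ is definable from $f\rest T$, whose range is $U\cap U'$.

(b) Write $Z=\zeta(f)$. Extend $f$ to some $e\in E(r)$ such that $\tau(e)$ is a well-ordering of $Z$, with $\tau$ definable. We may assume that $\tau(e')$ well-orders $\zeta(e'\rest S_p)$ for all $e'\in E(r)$. Choose $e'\in E(r)$ extending $f$ with $\ran e'\cap\ran e=U$. Each member of $Z$ is definable from $\ran e$ and also from $\ran e'$, so (a) applies.
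\end{proof}

In particular $\AC$ fails in $\N$. Otherwise every embedding would be definable by Lemma \ref{support}(b). Then Lemma \ref{basic}(d) would give a one-point type with a unique embedding, contrary to Lemma \ref{basic}(a).

\subsection{$\DC_\mu$ holds in $\N_1$ and $\N_2$}\label{dc}

We first check that there are no new $\mu$-sequences of ordinals. Let $f\in E(p)$, and let $\tau$ be a definable function on $E(p)$ whose values are such sequences. For each $\alpha<\mu$, consider the $q\preceq p$ for which $g\mapsto\tau(g)(\alpha)$ is constant on $E(q)$. They form a dense open set by Lemma \ref{basic}(a),(d). The sequence of these sets lies in $\M$, so their intersection is dense. By Lemma \ref{basic}(e), $\tau$ is constant on some $E(q)$ containing $f$. Hence $\tau(f)$ is definable and belongs to $\M$.

Now suppose that $\DC_\mu$ fails in $\N$. Then there are a type $p_0$ and definable functions $Y,R$ such that $(Y(f),R(f))$ is a counterexample in $\N$ for every $f\in E(p_0)$. We construct a $\le$-decreasing sequence of types $(p_\xi)_{\xi\le\mu}$ and definable functions $\tau_\xi$ on $E(p_{\xi+1})$ such that, for all $f\in E(p_{\xi+1})$,
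\begin{equation}\label{step}
\tau_\xi(f)\in Y(f)\quad\text{and}\quad(\tau_\eta(f))_{\eta<\xi}\mathrel{R(f)}\tau_\xi(f).
\end{equation}
Here each function is applied to the appropriate restriction of $f$. We always take the least suitable pair $(p_{\xi+1},\tau_\xi)$. Thus the construction is definable, and the sequence of types built up to any stage lies in $\M$.

To see that a suitable pair exists, take $f\in E(p_\xi)$. The sequence $t=(\tau_\eta(f))_{\eta<\xi}$ is definable from $f$, so it lies in $\N$. Choose $y\in Y(f)$ with $t\mathrel{R(f)}y$. By Lemma \ref{basic}(b),(f), we have $y=\tau(e)$ for some definable $\tau$ and some embedding $e\supseteq f$ of a type $r\le p_\xi$. Lemma \ref{basic}(d) gives $p_{\xi+1}\preceq r$ for which $\tau$ satisfies \eqref{step}.

At a limit $\xi\le\mu$, let the underlying set of $p_\xi$ be the union of the earlier ones. Its closed sets are the earlier closed sets together with the whole set, and its labels are the unions of the earlier labels. This shape has size at most $\mu$, and it is well-founded if the earlier ones are.

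For any $f\in E(p_\mu)$ the sequence $(\tau_\xi(f))_{\xi<\mu}$ lies in $\N$. By \eqref{step}, $(Y(f),R(f))$ is not a counterexample, which is a contradiction.

\subsection{$\BPIT$ holds in $\N_0$, $\N_1$ and $\N_2$}

We use the following form of the Halpern--L\"auchli theorem \cite[Theorem 1]{HLa}.

\begin{proposition}\label{HL}
For every $c:(2^{<\omega})^m\to2$ there are nodes $t_1,\dots,t_m$ and $i<2$ with the following property. If $F_j$ is a finite set of extensions of $t_j$ for each $j\le m$, then one can choose extensions $h_j(v)\supseteq v$, for $v\in F_j$, so that $c$ has constant value $i$ on $\prod_j h_j[F_j]$.
\end{proposition}

\begin{lemma}[ZFC]\label{grid}
Let $Q_1,\dots,Q_m$ be nonempty separative atomless posets. Suppose that for each $q\in\prod_jQ_j$ and $i<2$ we are given nonempty finite sets $F_j(q,i)\subseteq\{v\in Q_j\mid v\le q_j\}$. Then there are finite sets $C_j\subseteq Q_j$ with the following property. For every $c:\prod_jC_j\to2$ there are $q$, $i$ and maps $h_j:F_j(q,i)\to C_j$, with $h_j(v)\le v$ for all $v$, such that $c$ has constant value $i$ on $\prod_j\ran h_j$.
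\end{lemma}

\begin{proof}
By intersecting with a countable elementary submodel, we may assume that each $Q_j$ is countable. Its Boolean completion is then the Cohen algebra, so we may regard $Q_j$ and $2^{<\omega}$ as dense subsets of the same algebra. For each node $t$ fix $e_j(t)\in Q_j$ below $t$.

Given $c:\prod_jQ_j\to2$, apply Proposition \ref{HL} to $c\circ(e_1\times\dots\times e_m)$ and put $q_j=e_j(t_j)$. Choose a node below each $v\in F_j(q,i)$, extend these nodes as in the proposition, and apply $e_j$. This produces maps $h_j:F_j(q,i)\to Q_j$ as required. The requirement involves only finitely many values of $c$. By compactness of the space of colourings, finitely many choices of $(q,i,h_1,\dots,h_m)$ therefore suffice for all $c$. Let $C_j$ be the union of the ranges of the corresponding maps $h_j$.
\end{proof}

Every nontrivial Boolean algebra in $\N$ embeds in a definable nontrivial one, namely the free product of all nontrivial Boolean algebras in $V_\alpha\cap\N$ for a large $\alpha$. So it suffices to find a prime ideal in a definable nontrivial algebra $\mathbb{B}\in\N$. Recursion along the definable well-ordering gives an ideal $J\in\N$ which is maximal among the definable proper ideals of $\mathbb{B}$.

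Suppose that $J$ is not prime. Then there are a type $p$, on a nonempty shape $S$, and a definable $\tau:E(p)\to\mathbb{B}$ such that $\tau^0(f)=\tau(f)$ and $\tau^1(f)=-\tau(f)$ lie outside $J$ for all $f\in E(p)$.

Let $q\preceq p$ and $i<2$. The ideal generated by $J\cup\{-\tau^i(f)\mid f\in E(q)\}$ is definable and strictly larger than $J$, hence improper. So there are $f_1,\dots,f_k\in E(q)$ with $\bigwedge_\nu\tau^i(f_\nu)\in J$. Call such a list an \emph{$i$-witness for $q$}. It is \emph{controlled} by a family $\mathcal{L}$ of closed sets if all the sets $\{s\mid f_\nu(s)=f_{\nu'}(s)\}$ belong to $\mathcal{L}$.

\smallskip
\noindent\emph{Step 1: one finite family controls enough witnesses.}
For finite $\mathcal{L}$, the set of $q\preceq p$ having no $0$-witness controlled by $\mathcal{L}$ is $\preceq$-open. This indexed family of open sets lies in $\M$, has fewer than $\lambda$ members, and has empty intersection. So one of its members is not dense. Below a type with no strengthening in that member, repeat the argument for $1$-witnesses. We obtain $p^*\preceq p$ and a finite $\mathcal{L}$ such that every $q\preceq p^*$ has a $0$-witness and a $1$-witness controlled by $\mathcal{L}$. We may assume that $\mathcal{L}$ contains $\emptyset$ and $S$ and is preserved by unions and intersections.

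Partition $S$ into blocks $S_1,\dots,S_m$, putting two points in the same block when they belong to the same members of $\mathcal{L}$. Let $K_j$ be the least member of $\mathcal{L}$ containing $S_j$, and write $u\trianglelefteq j$ if $S_u\subseteq K_j$. This relation is reflexive and transitive, and $K_j=\bigcup_{u\trianglelefteq j}S_u$. Let $Q_j$ be the poset, in $\M$, of labellings of $S_j$ which lengthen the labels of $p^*$. It is separative and atomless. We identify $\{q\mid q\preceq p^*\}$ with $\prod_jQ_j$.

\smallskip
\noindent\emph{Step 2: witnesses can be described in $\M$.}
We claim that for each $q\preceq p^*$ and $i<2$ there are types $v^1,\dots,v^k\preceq q$ such that
\begin{enumerate}[(i)]
\item if $v^\nu_j=v^{\nu'}_j$, then $v^\nu_u=v^{\nu'}_u$ for all $u\trianglelefteq j$;
\item if $g_\nu\in E(v^\nu)$ for $\nu\le k$, and $g_\nu\rest S_j=g_{\nu'}\rest S_j$ whenever $v^\nu_j=v^{\nu'}_j$, then $\bigwedge_\nu\tau^i(g_\nu)\in J$.
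\end{enumerate}

Take an $i$-witness $f_1,\dots,f_k$ for $q$ which is controlled by $\mathcal{L}$. Let $e\in E(r)$ have range $\bigcup_\nu\ran f_\nu$, and write $f_\nu=e\circ\pi_\nu$ with $\pi_\nu\in\M$. By lengthening the labels of $r$ along $e$ and using Lemma \ref{basic}(d), we may assume two things. First, the labelling $v^\nu=\ell_r\circ\pi_\nu$ lengthens that of $q$. Second, $\bigwedge_\nu\tau^i(e'\circ\pi_\nu)\in J$ for all $e'\in E(r)$.

Since $r$ is a type, $v^\nu_j=v^{\nu'}_j$ holds exactly when $\pi_\nu$ and $\pi_{\nu'}$ agree on $S_j$. Since the witness is controlled, agreement at one point of $S_j$ implies agreement on all of $K_j$. This gives (i). It also shows that, under the hypothesis of (ii), the maps $g_\nu\circ\pi_\nu^{-1}$ agree on their overlaps. Their union is then in $E(r)$ by Lemma \ref{basic}(c), which gives (ii).

Choose the least such list for each $(q,i)$, and put $F_j(q,i)=\{v^\nu_j\mid\nu\le k\}$. This assignment is definable and so lies in $\M$. Apply Lemma \ref{grid} in $\M$ to obtain $C_1,\dots,C_m$.

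\smallskip
\noindent\emph{Step 3: the contradiction.}
For $w\in\prod_jC_j$ and $s\in S_j$, put $\rho_w(s)=(s,(w_u)_{u\trianglelefteq j})$. Any two of the maps $\rho_w$ agree exactly on a union of sets $K_j$, which is closed. So the copies $\rho_w[S]$ of $S$ can be glued. Give the point $\rho_w(s)$, for $s\in S_j$, the label $w_j(s)$. Lengthen the labels to obtain a type, and take an embedding of it. Composing this embedding with the maps $\rho_w$, we get $g_w\in E(w)$ such that
\begin{equation}\label{coherent}
g_w\rest S_j=g_{w'}\rest S_j\quad\text{whenever } w_u=w'_u\text{ for all }u\trianglelefteq j.
\end{equation}

The finite subalgebra generated by the elements $\tau(g_w)$ has an atom $b\notin J$. Define $c(w)$ to be the $i$ for which $b\le\tau^i(g_w)$. Take $q,i,h_1,\dots,h_m$ as in Lemma \ref{grid}, and let $v^1,\dots,v^k$ be the list chosen for $(q,i)$. Put $w^\nu=(h_j(v^\nu_j))_{j\le m}$. Then $g_{w^\nu}\in E(v^\nu)$, and by (i) and \eqref{coherent} these embeddings satisfy the hypothesis of (ii). Hence
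$$b\le\bigwedge_\nu\tau^i(g_{w^\nu})\in J,$$
a contradiction. So $J$ is prime.

\subsection{$\ST$ fails in $\N_1$}

Make $\mathbb{Z}$ a shape by declaring a set closed when it is invariant under some nonzero translation. Let $p$ be a type on this shape and put $X=E(p)$. For $f,g\in X$ the set $\{s\mid f(s)\ne g(s)\}$ is periodic, and we let $d(f,g)$ be its density. A nonempty periodic set has positive rational density, so $(X,d)\in\N_1$ is a rational-valued metric space.

Suppose that in $\N_1$ the cover of $X$ by open balls of radius $\frac13$ has a point well-orderable refinement $\mathcal{O}$. Let $\mathcal{O}$ be definable from $U\in\Su$. Choose $f\in X$ with $\ran f\cap U=\emptyset$, and choose $O\in\mathcal{O}_f$. Fix $n$ such that $O$ contains all points at distance at most $\frac1n$ from $f$.

For each $j<n$, Lemma \ref{basic}(a) gives $f_j\in X$ which agrees with $f$ off $j+n\mathbb{Z}$ and maps $j+n\mathbb{Z}$ outside $\ran f$. Then $d(f,f_j)=\frac1n$, so $f_j\in O$.

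Let $g$ be any of $f,f_0,\dots,f_{n-1}$. The set $\mathcal{O}_g$ contains $O$, is well-orderable, and is definable from $U\cup\ran g$. By Lemma \ref{support}(b), $O$ is definable from $U\cup\ran g$. These $n+1$ members of $\Su$ have intersection $U$. By Lemma \ref{support}(a), $O$ is therefore definable from $U$.

Write $O=\tau(e)$ with $\ran e=U$, and apply Lemma \ref{clone} to the statement
$$\text{``$\tau(e)$ is a subset of $X$ of diameter less than $1$, and it contains $f$''.}$$
Here $T=f^{-1}[U]=\emptyset$. We obtain $q\preceq p$ such that any two members of $E(q)$ lie in a common set of diameter less than $1$. But $E(q)$ has two members with disjoint ranges, and their distance is $1$. This contradiction completes the proof of Theorem \ref{main}(1).

\subsection{$\ST$ holds in $\N_0$ and $\N_2$}\label{holds}

Call a family of subsets of a metric space \emph{uniformly locally finite} if, for some $\delta>0$, each set of diameter less than $\delta$ meets only finitely many of its members. The second half of the next proof is the familiar fact that well-ordered covers can be refined without choice (compare \cite{Ru}). We prove it using a device of M. Mather.

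\begin{lemma}[ZF]\label{criterion}
Let $(\mathcal{D}_\xi)_{\xi<\theta}$ be a sequence, indexed by an ordinal, of uniformly locally finite families in a metric space $(X,d)$. Suppose that each point lies in members of $\bigcup_\xi\mathcal{D}_\xi$ of arbitrarily small diameter. Then every subspace of $X$ is paracompact.
\end{lemma}

\begin{proof}
The hypothesis passes to subspaces, so it suffices to refine an open cover $\mathcal{V}$ of $X$. Consider the pairs $(\xi,n)$ such that each ball of radius $\frac2n$ meets only finitely many members of $\mathcal{D}_\xi$. For such a pair, take the open $\frac1n$-neighborhoods of the members of $\mathcal{D}_\xi$, and keep those that lie inside a member of $\mathcal{V}$. This gives a locally finite family of open sets, and these families together cover $X$. Enumerate them by ordinals as $\mathcal{U}_\eta$, and put $O_\eta=\bigcup\mathcal{U}_\eta$.

With the conventions $d(x,\emptyset)=\infty$ and $\sup\emptyset=0$, define
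$$\chi_\eta(x)=\min\{1,d(x,X\setminus O_\eta)\},\qquad \psi_\eta=\sup_{\zeta\le\eta}\chi_\zeta-\sup_{\zeta<\eta}\chi_\zeta,\qquad\psi=\sup_\eta\psi_\eta.$$
Each $\psi_\eta$ is nonnegative, is $2$-Lipschitz and vanishes off $O_\eta$. Any sum of finitely many distinct $\psi_\eta$ is at most $1$. The function $\psi$ is $2$-Lipschitz, and it is positive at each $x$, as one sees from the least $\eta$ with $x\in O_\eta$.

The open sets $W_\eta=\{x\mid\psi_\eta(x)>\psi(x)/2\}\subseteq O_\eta$ therefore cover $X$. If $y\in W_\eta$ and $d(x,y)<\psi(x)/8$, then $\psi_\eta(x)>\psi(x)/8$. For fixed $x$ this holds for only finitely many $\eta$. Hence the sets $W_\eta\cap U$, with $U\in\mathcal{U}_\eta$, form a locally finite refinement of $\mathcal{V}$.
\end{proof}

Now let $\N$ be $\N_0$ or $\N_2$, so that all shapes are well-founded. After truncating its metric at $1$, any metric space in $\N$ is a subspace of a definable one. To see this, take the disjoint union of all metric spaces of diameter at most $1$ in $V_\alpha\cap\N$, with different summands at distance $1$. So it suffices to verify the hypothesis of Lemma \ref{criterion} for a definable space $(X,d)\in\N$ of diameter at most $1$.

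Fix a type $p$, a definable $\tau:E(p)\to X$ and a rational $\varepsilon>0$. For $q\preceq p$ and closed $D\subseteq S_p$, put
$$\osc_q(D)=\sup\{d(\tau(f),\tau(g))\mid f,g\in E(q)\text{ agree on }D\}.$$
This number does not increase when $q$ is strengthened, and $\osc_q(S_p)=0$. Moreover, for closed $D$ and $T$,
\begin{equation}\label{subadd}
\osc_q(D\cap T)\le\osc_q(D)+\osc_q(T).
\end{equation}
Indeed, if $f,g\in E(q)$ agree on $D\cap T$, then by Lemma \ref{basic}(c),(a) some member of $E(q)$ agrees with $f$ on $D$ and with $g$ on $T$.

Call $(q,D)$ \emph{minimal} if $\osc_q(D)<\varepsilon$, while $\osc_{q'}(D')\ge\varepsilon$ for all $q'\preceq q$ and all closed $D'\subsetneq D$. The types $q$ which occur in minimal pairs are $\preceq$-dense below $p$. For, given $q_0\preceq p$, well-foundedness provides a closed set $D$ which is minimal subject to having $\osc_q(D)<\varepsilon$ for some $q\preceq q_0$.

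Fix a minimal pair $(q,D)$ and put $\delta=(\varepsilon-\osc_q(D))/3$. We claim that for $f,g\in E(q)$,
\begin{equation}\label{gap}
d(\tau(f),\tau(g))<\delta\quad\Longrightarrow\quad f(s)=g(s)\text{ for all }s\in D.
\end{equation}
Let $T=\{s\mid f(s)=g(s)\}$. Lemma \ref{clone}, applied to the inequality in \eqref{gap}, gives $q'\preceq q$ with $\osc_{q'}(T)\le2\delta$. By \eqref{subadd},
$$\osc_{q'}(D\cap T)\le\osc_q(D)+2\delta<\varepsilon.$$
Minimality now gives $D\subseteq T$, as claimed.

For $h\in E(q\rest D)$ put
$$X_h=\{\tau(f)\mid f\in E(q),\ f\rest D=h\}.$$
Each $X_h$ has diameter less than $\varepsilon$. By \eqref{gap}, a set of diameter less than $\delta$ meets $X_h$ for at most one $h$. So the family $\{X_h\mid h\in E(q\rest D)\}$ is uniformly locally finite.

This family is determined by the definable tuple $(p,\tau,\varepsilon,q,D)$. Let $p$ range over the types in $\mathbb{P}$, and let the other entries range over all their possible values. The definable well-ordering then arranges the resulting families in a sequence which belongs to $\N$. Every $x\in X$ is of the form $\tau(f)$. So by Lemma \ref{basic}(e), for each $\varepsilon$, the point $x$ lies in one of the sets $X_h$ of diameter less than $\varepsilon$. Lemma \ref{criterion}, applied in $\N$, shows that $\ST$ holds.

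This proves Theorem \ref{main}(2). It also proves Theorem \ref{cohen}, since countable choice fails in $\N_0$ \cite[Section 5.3]{J1}.

\subsection{$\ST$ holds and $\BPIT$ fails in $\N_3$}\label{three}

We modify $\N_2$ so that it contains a family of pairs with no choice function, while an embedding is still determined by its range up to finitely many possibilities.

Call a point $s$ of a shape a \emph{root} if $\{s\}$ is closed. Call $t$ a \emph{child} of the root $s$ if $\{s,t\}$ is closed and $\{t\}$ is not. A child has a unique root, and every closed set containing the child contains that root. Let $\K$ consist of the well-founded shapes of size at most $\mu$ in which each closed set $D$ contains only finitely many roots that have no child in $D$. This class is preserved by gluing and by passing to closed subshapes. Keep $\lambda=(2^\mu)^+$.

A labelled shape now also carries a colouring of its children by $0$ and $1$, and $q\le p$ requires that the colouring be extended. Define $\mathbb{P}$, $G$, $a$, $A$ and $\Su$ as before. Roots and children in $A$ are defined by means of $\Su$. For a root $x\in A$, let $C_i(x)$ be the set of children of $x$ which $G$ colours $i$. Both sets are nonempty by genericity. Put $P_x=\{C_0(x),C_1(x)\}$.

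We now allow the function $x\mapsto P_x$, but not the colouring, as a parameter in the meaning of \emph{definable}. Let $\N_3$ be the class of sets hereditarily definable from finitely many members of $\Su$. Each $C_i(x)$ is definable from any one of its elements, so the function $x\mapsto P_x$ belongs to $\N_3$. As before, definable subsets of $\M$ lie in $\M$.

An embedding of a type $p$ is now an embedding $f$ in the former sense, together with a choice of $f^*(s)\in P_{f(s)}$ for each root $s$ of $S_p$. We require that for each child $t$ of $s$,
$$f(t)\in f^*(s)\quad\Longleftrightarrow\quad p\text{ colours }t\text{ with }0.$$
Restriction, extension and agreement refer to both $f$ and $f^*$, while ranges and preimages refer to $f$. The map $f$ determines $f^*$ except at the finitely many childless roots. So each embedding belongs to $\N_3$, and only finitely many embeddings of $p$ have a given range.

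\smallskip
\noindent\emph{Lemmas \ref{basic} and \ref{clone} remain true.}
Call an embedding \emph{standard} if $f^*(s)=C_0(f(s))$ for all roots $s$. The standard embeddings of $p$ are those given by injections $\pi\in\M$ with $\pi(p)\in G$.

For $Z\subseteq\lambda$ in $\M$, reversing the colours of all children of roots in $Z$ is an automorphism of $\mathbb{P}$. Replacing $G$ by its image changes none of $\M[G]$, $a$, $\Su$ and $x\mapsto P_x$. Any given embedding becomes standard after such a replacement. Indeed, the required set $Z$ can be read off a condition in $G$, apart from finitely many childless roots, and so it belongs to $\M$.

Parts (a), (b) and (d) of Lemma \ref{basic} follow by making $f$ standard and repeating the earlier proofs. In (d) the proof shows that each $\pi'(q)$ forces $\varphi$ of the standard embedding given by $\pi'$. This covers every $g\in E(q)$, since $g$ is standard for a suitable image of $G$. Part (c) holds because a child and its root lie together in $D$ or together in $D'$. Parts (e) and (f) are unchanged.

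In Lemma \ref{clone} we need $g$ to be definable from $e\rest S'$. This is still so: at each of the finitely many childless roots, $g^*$ selects either the same member of the pair as $e^*$ or the other member. The rest of that proof is unchanged.

\smallskip
\noindent\emph{$\DC_\mu$ holds.}
Section \ref{dc} applies with one addition. At each successor step we enlarge $p_{\xi+1}$, by gluing on finitely many two-point shapes and lengthening the labels, so that every root has a child. The shapes formed at limit steps then belong to $\K$. The proof that there are no new $\mu$-sequences of ordinals is unchanged.

\smallskip
\noindent\emph{$\ST$ holds.}
The argument of Section \ref{holds} gives \eqref{subadd} and \eqref{gap} exactly as before. By \eqref{gap}, if a set of diameter less than $\delta$ meets $X_h$ and $X_{h'}$, then $h$ and $h'$ have the same range. So such a set meets $X_h$ for only finitely many $h$. The families are again uniformly locally finite, and Lemma \ref{criterion} applies.

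\smallskip
\noindent\emph{$\BPIT$ fails.}
$\BPIT$ implies that every family of pairs has a choice function \cite[Section 2.3]{J1}. Suppose that $\tau(f)$ is a choice function for the pairs $P_x$, where $f\in E(p)$ and $\tau$ is definable. Take a root $x\notin\ran f$. Extend $f$ to an embedding $e$ of a type $r\le p$ with range $\ran f\cup\{x\}$, say with $e(s)=x$.

The root $s$ has no child in $S_r$, so either member of $P_x$ may serve as $e^*(s)$. Take $e^*(s)=\tau(f)(P_x)$. By Lemma \ref{basic}(d) there is $q\preceq r$ such that $e\in E(q)$ and
$$g^*(s)=\tau(g\rest S_p)(P_{g(s)})\quad\text{for all }g\in E(q).$$
Changing only $e^*(s)$ produces a member of $E(q)$ which violates this equation. So $\BPIT$, and with it $\AC$, fails in $\N_3$. This completes the proof of Theorem \ref{main}.

\end{document}
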